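\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\begin{document}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\def\col#1{$(#1)$\textsc{-coloring}}
\def\lc{\textsc{label cover}}

\title[Approximate coloring of graphs without long induced paths]
{A dichotomy for approximate vertex coloring \\ of graphs without long induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every large fixed $k$ it is NP-hard to color a
$k$-colorable $P_6$-free graph with $k^{1.1}/\ln k$ colors. More
generally, forbidding a linear forest either makes $k$-colorability
polynomial for all $k$ or leaves this gap NP-hard. For long paths we
raise the gap to a quadratic one. We also give algorithms that use
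$k^2$ colors, and a fixed-parameter constant-factor approximation
for $2P_2$-free graphs.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$k$-colorable} if its vertices can be split into
$k$ independent sets, and the least such $k$ is its chromatic number
$\chi$. For fixed integers $k\le \ell$, the \col{k,\ell} problem asks
for an $\ell$-coloring of a graph that is promised to be
$k$-colorable. We call the problem NP-hard if it is NP-hard even to
distinguish graphs with $\chi\le k$ from graphs with $\chi>\ell$.

A graph is \emph{$H$-free} if none of its induced subgraphs is
isomorphic to $H$. We write $P_t$ for the path on $t$ vertices,
$H+H'$ for a disjoint union, and $rH$ for the union of $r$ disjoint
copies of $H$. For $k\ge3$, $k$-colorability of $H$-free graphs is
NP-complete unless $H$ is a \emph{linear forest}, that is, a disjoint
union of paths (see \cite{CHS24}).

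Much is known about exact coloring when $H$ is a linear forest.
Kami\'nski and Lozin \cite{KL06} (see also \cite{HKLSS10}) solved
$k$-colorability of $P_5$-free graphs in polynomial time for every
$k$. The same was later done for $(P_5+rP_1)$-free graphs
\cite{CGKP15} and for $rP_3$-free graphs \cite{HLS22,CHS24}. Four
colors can be handled in $P_6$-free graphs \cite{CSZ24}, and three
colors in $P_7$-free graphs \cite{BCMSSZ18}. In the other direction,
Huang \cite{H16} proved NP-completeness for five colors in $P_6$-free
graphs and for four colors in $P_7$-free graphs. Rzazewski \cite{R26}
proved it for six colors in $(P_4+P_2)$-free graphs. He also showed
that $k$-colorability of $2P_2$-free graphs is W[1]-hard with
parameter $k$, which answers the question about fixed-parameter
algorithms raised at the end of \cite{KL06}.

Far less is known once extra colors are allowed. In general graphs,
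\col{k,\ell} is NP-hard for $\ell$ exponential in $k$ \cite{WZ20},
and a recent preprint \cite{O26} announces hardness for all
$3\le k\le\ell$. These results say nothing about $P_t$-free graphs,
where the argument of Gy\'arf\'as \cite{G87} produces a coloring with
at most $t^{k}$ colors. For $k=3$, about $t$ colors are enough
\cite{CSSSZ19}. The only lower bounds we are aware of come from
joining several copies of a hard instance of the exact problem. They
are collected in Table~\ref{before}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|}
  \hline
  $H$ & $P_5+rP_1$, $rP_3$ & $P_4+P_2$ & $P_6$ & $P_t$, $t\ge7$ \\
  \hline\hline
  NP-hard for $\ell$ about & (P for $\ell=k$) & $7k/6$ & $6k/5$ & $5k/4$ \\ \hline
\end{tabular}
\vspace*{.2cm}
\caption{Earlier results on \col{k,\ell} of $H$-free graphs, for large $k$.}
\label{before}
\end{table}

These bounds leave room for the algorithm of \cite{KL06} to extend to
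longer paths, or to become much faster, at the price of a constant
factor in the number of colors. Two questions arise.

\begin{problem}\label{pr1}
Is there a constant $C$ such that \col{k,Ck} of $P_6$-free graphs is
polynomial for every $k$?
\end{problem}

\begin{problem}\label{pr2}
Can the chromatic number of $2P_2$-free graphs be approximated within
a constant factor by a fixed-parameter algorithm?
\end{problem}

Our main result is a strong negative answer to Problem~\ref{pr1}. For
every large $k$ it is NP-hard to achieve $k^{1.1}/\ln k$ colors, even
in graphs that are both $P_6$-free and $(P_4+P_2)$-free
(Theorem~\ref{gap}). This gives a dichotomy for all linear forests
(Theorem~\ref{main}): whenever the known exact algorithms for all $k$
do not apply, a polynomial gap is NP-hard.

If the length of the forbidden path may depend on $k$, the gap grows
to about $k^2/16$ (Theorem~\ref{quad}). We complement these bounds
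with an algorithm that uses $k^2$ colors (Theorem~\ref{alg}). It
applies to every linear forest without $P_6$. It also applies to the
classes in Theorem~\ref{quad}, where the quadratic order is thus best
possible. Finally, we answer Problem~\ref{pr2} positively
(Theorem~\ref{fpt}).

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $N(v)$, $N[v]$ for the open and
closed neighborhoods of a vertex $v$. Two disjoint vertex sets are
\emph{complete} (\emph{anticomplete}) to each other if all (no) edges
between them are present. The following algorithms will be used.

\begin{theorem}\label{known}
For fixed $k,r,s,t$, a $k$-coloring of a $k$-colorable graph can be
found in polynomial time if the graph is $P_5$-free
\cite{KL06,HKLSS10}, or $(P_5+rP_1)$-free \cite{CGKP15}, or
$rP_3$-free \cite{CHS24}, or both $P_t$-free and $K_{s,s}$-free
\cite{GPS14}.
\end{theorem}

Both of our reductions start from \lc. An instance consists of a
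bipartite graph with sides $U,V$ and edge set $E$, a set $\Sigma$ of
\emph{labels}, and a relation $R_{uv}\subseteq\Sigma\times\Sigma$ for
each edge $uv$ with $u\in U$ and $v\in V$. An assignment $\lambda$ of
labels \emph{satisfies} $uv$ if $(\lambda(u),\lambda(v))\in R_{uv}$.
The \emph{value} of the instance is the largest fraction of edges
satisfied by a single assignment.

\begin{theorem}[\cite{ALMSS98,Raz98}, see \cite{F98}]\label{pcp}
There is an absolute constant $a$ such that for every
$\delta\in(0,1/2]$ it is NP-hard to distinguish instances of \lc\ of
value $1$ from instances of value at most $\delta$. This holds for a
fixed set $\Sigma$ with $2\le|\Sigma|\le\delta^{-a}$ and for graphs of
maximum degree at most $\delta^{-a}$.
\end{theorem}

Choosing labels at random gives the following standard observation.

\begin{fact}\label{decode}
Suppose that each $w\in U\cup V$ has a set $D(w)$ of at most $q$
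labels, and that $R_{uv}$ meets $D(u)\times D(v)$ for a fraction
$\gamma$ of the edges $uv$. Then the value is at least $\gamma/q^2$.
\end{fact}

In our reductions each vertex has a \emph{palette}, the set of colors
that it may receive in the intended coloring. Palettes are only a
device for describing the graph, and they do not restrict the
$\ell$-colorings that we have to rule out. As in \cite{KL06}, an edge
is \emph{essential} if the palettes of its ends intersect, and
\emph{non-essential} otherwise. We always add all non-essential
edges. Edges of this kind are the usual tool for destroying long
induced paths \cite{CGKP15,H16}. Here they also force the palettes in
each color class of an arbitrary coloring to intersect pairwise.

\section{A sparse family of palettes}

A \emph{cycle of length $j\ge2$} in a family of sets consists of
distinct sets $e_1,\dots,e_j$ and distinct elements $c_1,\dots,c_j$
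such that $c_i,c_{i+1}\in e_i$ for all $i$, with indices taken modulo
$j$.

\begin{lemma}\label{family}
Let $m,d\ge2$ and $k\ge4m(dm)^3$. There is a family $\mathcal P$ of
at least $kd/(2m)$ subsets of $[k]$, each of size $m$, such that every
color lies in at most $d$ of them and
\begin{itemize}
\item[(a)] two distinct members share at most one color,
\item[(b)] pairwise intersecting members have a common color,
\item[(c)] at most one member meets both of two disjoint members.
\end{itemize}
\end{lemma}

\noindent \emph{Proof}. Let $\mathcal P$ be a maximal family of
$m$-subsets of $[k]$ that has no cycle of length at most $4$ and uses
every color at most $d$ times.

Property (a) holds because there is no cycle of length $2$. For (b),
let $e_1\cap e_2=\{c\}$. A member that meets $e_1$ and $e_2$ but misses
$c$ would form a cycle of length $3$ with them. For (c), two members
that meet the same two disjoint members would give a cycle of length
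$2$, $3$ or $4$.

Suppose that $|\mathcal P|<kd/(2m)$. Then more than $k/2$ colors lie
in fewer than $d$ members. Join two colors if some member contains
both. In the resulting graph, a ball of radius $3$ contains at most
$2(dm)^3$ colors. Since $k/2\ge 2m(dm)^3$, we can greedily choose $m$
colors, pairwise at distance at least $4$, each lying in fewer than
$d$ members. Adding this set to $\mathcal P$ creates no cycle of
length at most $4$, contrary to maximality. \qed \vspace*{.2cm}

\section{A polynomial gap for $P_6$-free graphs}\label{sec_gap}

Fix an integer $C\ge2$, and put $q=8C$ and $\delta=1/(4q^2)$. Let
$\Sigma$ be the set of labels given by Theorem~\ref{pcp} for this
$\delta$, and put
\[
m=4\lceil 2q\ln|\Sigma|\rceil,\qquad d=16Cm .
\]
Fix any $k\ge4m(dm)^3$, and let $\ell=Ck$. In this section a palette
is a member of the family $\mathcal P$ from Lemma~\ref{family}. The
construction below encodes an instance of \lc\ as a covering problem,
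an idea that goes back to Lund and Yannakakis \cite{LY94}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\vspace*{.1cm}
{\sc Construction $\Phi$}
\vspace*{.3cm}

\noindent {\sc Input}: An instance of \lc\ with label set $\Sigma$.
\vspace*{.1cm}

\noindent {\sc Output}: A graph $G$.
\vspace*{.3cm}

\noindent {\sc Step 1}. A \emph{selector} is a triple $(c,w,f)$, where
$c\in[k]$, $w\in U\cup V$, and $f$ is a map from $\Sigma$ to the set of
palettes containing $c$.
\vspace*{.15cm}

\noindent {\sc Step 2}. Take a palette $e$, an edge $uv\in E$, and for
each $c\in e$ a selector $(c,w_c,f_c)$ with $w_c\in\{u,v\}$. Create a
vertex for this choice whenever the following holds.
\begin{itemize}
\item[(*)] For every assignment $\lambda$ satisfying $uv$, there is
$c\in e$ with $f_c(\lambda(w_c))=e$.
\end{itemize}
This vertex has palette $e$, and it \emph{uses} the $m$ chosen
selectors.
\vspace*{.15cm}

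\noindent {\sc Step 3}. Join two vertices if their palettes are
disjoint, or if their palettes are different and they use a common
selector.
\vspace*{.1cm}
\end{minipage}}
\medskip

Since $k$ and $\Sigma$ are fixed, $G$ is built in polynomial time.
Vertices with the same palette are never adjacent.

\begin{claim}\label{free}
$G$ is $(P_4+P_2)$-free and $P_6$-free.
\end{claim}

\noindent \emph{Proof}. Let $X$ be a set of vertices that spans no
non-essential edge. Its palettes intersect pairwise, so by
Lemma~\ref{family}(b) they have a common color $c$. By
Lemma~\ref{family}(a), two vertices of $X$ are adjacent exactly when
they use the same selector for $c$ and have different palettes. Hence
every component of $G[X]$ is complete multipartite. It follows that
\begin{itemize}
\item[(1)] every induced $P_4$ contains a non-essential edge.
\end{itemize}
If a vertex is anticomplete to a non-essential edge $xy$, then its
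palette meets the palettes of both $x$ and $y$. By
Lemma~\ref{family}(c), all such vertices have the same palette.
Therefore
\begin{itemize}
\item[(2)] no edge is anticomplete to a non-essential edge.
\end{itemize}
Together, (1) and (2) exclude $P_4+P_2$.

Now let $x_1x_2\dots x_6$ be an induced path. Each of its edges other
than $x_3x_4$ is anticomplete to another edge of the path, and so is
essential by (2). By (1), the palettes of $x_3$ and $x_4$ are disjoint.
Neither $\{x_1,x_2,x_3\}$ nor $\{x_1,x_2,x_4\}$ spans a non-essential
edge, so the palettes of each triple have a common color. These two
colors are different. By Lemma~\ref{family}(a), the adjacent vertices
$x_1$ and $x_2$ then have the same palette, a contradiction.
\qed \vspace*{.2cm}

\begin{claim}\label{yes}
If the instance has value $1$, then $G$ is $k$-colorable.
\end{claim}

\noindent \emph{Proof}. Let $\lambda$ satisfy all edges, and give each
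vertex a color $c$ supplied by (*). Consider two vertices of color
$c$, with palettes $e\ne e'$. Then $e\cap e'=\{c\}$, so they can be
adjacent only if they use a common selector $(c,w,f)$. This would give
$e=f(\lambda(w))=e'$. \qed \vspace*{.2cm}

\begin{claim}\label{no}
If $G$ is $\ell$-colorable, then the instance has value greater than
$\delta$.
\end{claim}

\noindent \emph{Proof}. Fix an $\ell$-coloring of $G$. The palettes in
a nonempty color class have a common element by
Lemma~\ref{family}(b), and we \emph{charge} the class to one such
element. Let $s_c$ be the number of classes charged to $c\in[k]$, so
that $\sum_c s_c\le\ell$.

A palette $e$ is \emph{open} at a selector $(c,w,f)$ if some class
charged to $c$ contains a vertex that has palette $e$ and uses this
selector. Vertices of one class that use the same selector have the
same palette. Therefore
\begin{itemize}
\item[(3)] at most $s_c$ palettes are open at $(c,w,f)$.
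\end{itemize}
By considering the class that contains a given vertex, we also see that
\begin{itemize}
\item[(4)] the palette of every vertex is open at one of the selectors
it uses.
\end{itemize}

Let $c\in e$ and $w\in U\cup V$. A set $T\subseteq\Sigma$ is
\emph{free} for $(e,c,w)$ if there is a selector $(c,w,f)$ such that
$f$ maps all of $T$ to $e$, and $e$ is not open at this selector. The
pair $(c,w)$ \emph{blocks} $e$ if some set $Q\subseteq\Sigma$ has no
subset of size $\lfloor|Q|/(s_c+1)\rfloor$ that is free for $(e,c,w)$.

We show that $(c,w)$ blocks at most $s_c$ palettes. Suppose that it
blocks distinct palettes $e_0,\dots,e_{s_c}$, witnessed by sets
$Q_0,\dots,Q_{s_c}$ listed in nondecreasing order of size. Going
through this list, choose pairwise disjoint sets $T_i\subseteq Q_i$
with $|T_i|=\lfloor|Q_i|/(s_c+1)\rfloor$. This is possible, because the
sets chosen before $T_i$ contain at most $s_c|Q_i|/(s_c+1)$ labels in
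total. Take a selector $(c,w,f)$ in which $f$ maps $T_i$ to $e_i$ for
every $i$. By (3), some $e_i$ is not open at it. Then $T_i$ is free for
$(e_i,c,w)$, a contradiction.

We say that $w$ blocks $e$ if $(c,w)$ does so for some $c\in e$.
Summing over $c$, each $w$ blocks at most $\ell$ palettes.

Call $c\in[k]$ \emph{light} if $s_c<q$. At most $\ell/q=k/8$ colors are
not light, and each of them lies in at most $d$ palettes. So at most
$(kd/8)/(m/2)=kd/(4m)$ palettes have fewer than $m/2$ light colors.
This leaves at least $kd/(4m)=4\ell$ palettes with at least $m/2$ light
colors. The two ends of an edge of $E$ block at most $2\ell$ of them.
Hence one of these palettes, say $e$, is blocked by neither end of at
least half of the edges of $E$. Split $e$ into sets $A$ and $B$, each
with at least $m/4$ light colors.

Let $u\in U$ be a vertex that does not block $e$. Start with
$Q=\Sigma$, and process the colors $c\in A$ one at a time. For each
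$c$, choose a set $T\subseteq Q$ of size $\lfloor|Q|/(s_c+1)\rfloor$
that is free for $(e,c,u)$, record a selector witnessing this, and
remove $T$ from $Q$. Let $D(u)$ be the set that remains at the end. We
claim that $|D(u)|<q$. Otherwise $|Q|\ge q$ throughout, so each light
color removes at least $\lfloor|Q|/q\rfloor\ge|Q|/(2q)$ labels. But then
\[
|D(u)|\le|\Sigma|\Bigl(1-\frac1{2q}\Bigr)^{m/4}
\le|\Sigma|\exp\Bigl(-\frac m{8q}\Bigr)\le1<q .
\]
For each $v\in V$ that does not block $e$, define $D(v)$ in the same
way, using the colors of $B$. For all other $w\in U\cup V$, put
$D(w)=\emptyset$.

Consider an edge $uv$ such that neither end blocks $e$. The selectors
recorded for $u$ and $v$ provide one selector for each color of $e$,
and $e$ is open at none of them. By (4), this choice does not define a
vertex of $G$, so it violates (*). Thus there is a pair
$(x,y)\in R_{uv}$ such that no selector recorded for $u$ maps $x$ to
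$e$, and no selector recorded for $v$ maps $y$ to $e$. Every removed
label is mapped to $e$ by a recorded selector, so $x\in D(u)$ and
$y\in D(v)$. By Fact~\ref{decode}, the value is at least
$1/(2q^2)>\delta$. \qed \vspace*{.2cm}

\begin{theorem}\label{gap}
There is a constant $k_0$ such that for every $k\ge k_0$, the
\col{k,\lfloor k^{1.1}/\ln k\rfloor} problem is NP-hard for graphs that
are both $P_6$-free and $(P_4+P_2)$-free.
\end{theorem}

\noindent \emph{Proof}. By Theorem~\ref{pcp} and
Claims~\ref{free}--\ref{no}, \col{k,Ck} is NP-hard in this class
whenever $k\ge4m(dm)^3$. Since $|\Sigma|\le(4q^2)^a$, we have
$m=O(C\ln C)$, and therefore
\[
4m(dm)^3=O(C^3m^7)=O(C^{10}\ln^7C).
\]
For $C=\lceil k^{0.1}/\ln k\rceil$ the right-hand side is
$O(k/\ln^3k)$, which is at most $k$ when $k$ is large. \qed

\section{A quadratic gap for long paths}

If longer induced paths are tolerated, palettes of size four suffice.
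The counting in Claim~\ref{no} is then replaced by a topological
argument. Extracting short lists of labels by topological means is an
idea of Dinur, Regev and Smyth \cite{DRS05}, and the next lemma adapts
B\'ar\'any's proof of Kneser's conjecture \cite{B78}.

A \emph{sign vector} is a map $\sigma:\Sigma\to\{+,-,0\}$. Two sign
vectors \emph{agree} if they take the same nonzero value at some label.

\begin{lemma}\label{borsuk}
Let $\mathcal F_1,\dots,\mathcal F_\ell$ be families of sign vectors.
Suppose that any two members of the same family, equal or not, agree.
Then some sign vector with at most $\ell$ zeros lies in none of the
families.
\end{lemma}

\noindent \emph{Proof}. Choose vectors $z_x\in\mathbb R^{\ell+1}$,
$x\in\Sigma$, such that any $\ell+1$ or fewer of them are linearly
independent. For a point $y$ of the sphere $S^\ell$, let $\sigma_y(x)$
be the sign of $\langle y,z_x\rangle$. Each $\sigma_y$ has at most
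$\ell$ zeros. Let $O_i$ be the set of points $y$ such that some
$\sigma\in\mathcal F_i$ coincides with $\sigma_y$ wherever $\sigma$ is
nonzero. Each $O_i$ is open.

If the lemma fails, then $O_1,\dots,O_\ell$ cover $S^\ell$. By the
Borsuk--Ulam theorem, in a cover of $S^\ell$ by at most $\ell+1$ open
sets one set contains two antipodal points. The two members of
$\mathcal F_i$ corresponding to $y,-y\in O_i$ cannot agree, because
$\sigma_{-y}=-\sigma_y$. This is a contradiction. \qed \vspace*{.2cm}

\begin{theorem}\label{quad}
For every $k\ge20$ there are $s$ and $t$ such that the
\col{k,\lfloor k/4\rfloor^2-1} problem is NP-hard for graphs that are
both $P_t$-free and $3K_{s,s}$-free.
\end{theorem}

\noindent \emph{Proof}. Put $p=\lfloor k/4\rfloor$ and $\ell=p^2-1$,
and take an instance of \lc\ from Theorem~\ref{pcp} with
$\delta=1/(2p^2\ell^2)$. The intended colors are $a_i^+,a_i^-$ and
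$b_j^+,b_j^-$ for $i,j\in[p]$.

The vertices of $G$ are the tuples $(i,j,uv,\sigma,\tau)$, where
$i,j\in[p]$, $uv\in E$, and $\sigma,\tau$ are sign vectors such that no
$(x,y)\in R_{uv}$ has $\sigma(x)=\tau(y)=0$. This vertex lies in
\emph{row} $i$ and \emph{column} $j$, and its palette is
$\{a_i^+,a_i^-,b_j^+,b_j^-\}$. It is adjacent to
$(i',j',u'v',\sigma',\tau')$ in the following cases:
\begin{itemize}
\item $i\ne i'$ and $j\ne j'$ (these are the non-essential edges);
\item $i=i'$, $j\ne j'$, $u=u'$, and $\sigma,\sigma'$ do not agree;
\item $j=j'$, $i\ne i'$, $v=v'$, and $\tau,\tau'$ do not agree.
\end{itemize}

First we check that $G$ is in the required class. A vertex that is
anticomplete to a non-essential edge between positions $(i,j)$ and
$(i',j')$ lies in position $(i,j')$ or $(i',j)$. Such vertices induce a
complete bipartite graph, in which one side may be empty. Hence an
induced path that contains a non-essential edge has at most $7$
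vertices.

In any other induced path, every two vertices share a row or a column.
By symmetry we may assume that the whole path lies in one row. As it is
connected, all its vertices have the same $u$. Adjacency on the path
then depends only on the pairs $(j,\sigma)$. A path on at least four
vertices has no two vertices with the same neighborhood, so this path
has at most $p3^{|\Sigma|}$ vertices. Thus $G$ is $P_t$-free for
$t=p3^{|\Sigma|}+1$.

The \lc\ instance has bounded degree, so there is a constant $s$ such
that every vertex of $G$ lies in fewer than $s$ essential edges. Every
$K_{s,s}$ therefore contains a non-essential edge. The vertices
anticomplete to this edge induce no $2P_2$, so $G$ is $3K_{s,s}$-free.

Suppose that $\lambda$ satisfies all edges of $E$. Color
$(i,j,uv,\sigma,\tau)$ with $a_i^{\sigma(\lambda(u))}$ if
$\sigma(\lambda(u))\ne0$. Otherwise $\tau(\lambda(v))\ne0$, and we use
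$b_j^{\tau(\lambda(v))}$. If two vertices receive the same color
$a_i^\pm$, then they lie in the same row, and either $u\ne u'$ or
$\sigma,\sigma'$ agree. So they are not adjacent. The same holds for the
colors $b_j^\pm$, and hence $\chi(G)\le4p\le k$.

Conversely, fix an $\ell$-coloring of $G$. Given a row $i$, a vertex
$u\in U$ and a color $z\in[\ell]$, let $\mathcal F_z$ consist of those
$\sigma$ for which at least two columns $j$ contain a vertex of color
$z$ of the form $(i,j,uv,\sigma,\tau)$. Any two members of
$\mathcal F_z$, equal or not, occur in two vertices of color $z$ that
lie in different columns. These vertices are not adjacent, so the two
members agree. Lemma~\ref{borsuk} gives a sign vector $\sigma_{i,u}$
that has at most $\ell$ zeros and lies in no $\mathcal F_z$. Let $D(u)$
be the set of labels at which some $\sigma_{i,u}$ vanishes, so that
$|D(u)|\le p\ell$. Define $\tau_{j,v}$ and $D(v)$ symmetrically.

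Suppose that $R_{uv}$ misses $D(u)\times D(v)$ for some edge $uv$. Then
all $p^2$ tuples $(i,j,uv,\sigma_{i,u},\tau_{j,v})$ are vertices of
$G$. Two of them in the same row have different colors by the choice of
$\sigma_{i,u}$, and likewise for two in the same column. All other
pairs are adjacent. This requires $p^2>\ell$ colors, which is
impossible. By Fact~\ref{decode}, the value is at least
$1/(p\ell)^2>\delta$. \qed

\section{Covering color classes}

We turn to algorithms. The plan is to enclose each color class of an
unknown $k$-coloring in a set that can be colored exactly. Vertices
that touch many copies of a given subgraph play a role similar to the
one in \cite{GL20}. The way we combine the minimax theorem with small
samples follows \cite{AK92,BLT19}. A related statement for $P_3$ is
proved in \cite{HLS22}.

We use two standard properties of set systems (see \cite{VC71,M02}).
First, a system of VC-dimension $D$ has $O(N^D)$ traces on any $N$
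points, and conversely a polynomial bound on the number of traces
bounds the VC-dimension. Second, for every $\varepsilon>0$ and every
probability measure on the points there is an
\emph{$\varepsilon$-sample}. This is a sequence of points, of length
bounded in terms of $D$ and $\varepsilon$, in which the frequency of
each set differs from its measure by less than $\varepsilon$.

\begin{lemma}\label{cover}
Fix $k$, $r\ge2$, and a connected bipartite graph $F$ with at least one
edge. The vertices of a $k$-colorable $rF$-free graph $G$ can be
partitioned in polynomial time into $k$ sets, each inducing an $F$-free
graph.
\end{lemma}

\noindent \emph{Proof}. All constants below depend only on $k$, $r$ and
$F$. Let $h$ be the number of vertices of $F$.

We first show that the neighborhoods in $G$ have bounded VC-dimension.
If they shatter a large set, then they shatter a large subset $X$ of
one color class. The vertices of some color class $Y$ have at least
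$2^{|X|}/k$ traces on $X$. If $X$ is large enough, they therefore
shatter a set $X'\subseteq X$ of size $rh$. Embed one side of $rF$ in
$X'$. For each vertex on the other side, choose a vertex of $Y$ whose
neighbors in $X'$ are the required ones together with one private
unused element. This gives an induced $rF$, a contradiction.
Consequently, both open and closed neighborhoods have polynomially many
traces on any set of vertices.

Let $\mathcal Q$ be the family of vertex sets of induced copies of $F$;
we may assume that it is nonempty. Put $\varepsilon=1/(6r^2h)$. The
sets $\mathcal Q_u=\{Q\in\mathcal Q: Q\cap N[u]\ne\emptyset\}$ form a
system of bounded VC-dimension on $\mathcal Q$. So it has
$\varepsilon$-samples of length at most a constant $g$. Call a vertex
set \emph{simple} if it equals $N(v)$ for some $v$, or if it has the
form
\[
W(Q_1,\dots,Q_j)=\{u: N[u]\text{ meets }Q_i
\text{ for at least }2\varepsilon j\text{ indices }i\}
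\]
with $1\le j\le g$ and $Q_1,\dots,Q_j\in\mathcal Q$. There are
polynomially many simple sets.

Let $I$ be an independent set, and let $\mu$ be a probability measure
on $\mathcal Q$. We claim that some simple set disjoint from $I$ meets
a $\mu$-random copy with probability at least $\varepsilon$. If
$\mu(\mathcal Q_v)\ge\varepsilon$ for some $v\in I$, take $N(v)$. It
meets every copy in $\mathcal Q_v$, since $F$ has no isolated vertex.

Otherwise take $W=W(Q_1,\dots,Q_j)$ for an $\varepsilon$-sample of
$\mu$. This set is disjoint from $I$, and it contains every $u$ with
$\mu(\mathcal Q_u)\ge3\varepsilon$. Say that two copies \emph{touch} if
they intersect or are joined by an edge. Among any $r$ copies some two
touch, so two independent random copies touch with probability at least
$1/r^2$. A copy that avoids $W$ touches a random copy with probability
at most $3\varepsilon h=1/(2r^2)$. Hence a random copy meets $W$ with
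probability at least $1/(2r^2)\ge\varepsilon$, as claimed.

By the minimax theorem, there is a probability measure on the simple
sets disjoint from $I$ under which every $Q\in\mathcal Q$ is met with
probability at least $\varepsilon$. Whether $Q$ meets a simple set is
determined by the adjacencies and equalities between the $h$ vertices
of $Q$ and the at most $gh$ vertices defining that set. So the families
$\{W:W\cap Q\ne\emptyset\}$, $Q\in\mathcal Q$, have polynomially many
traces on any collection of simple sets. An $\varepsilon$-sample of
this system consists of at most $b$ simple sets, for a constant $b$.
Their union avoids $I$ and meets every copy of $F$.

The algorithm lists the complements of all unions of at most $b$ simple
sets and keeps those that induce $F$-free graphs. Every independent set
is contained in one of them, so some $k$ of them cover $G$. We find
such a cover by exhaustive search and shrink it to a partition.
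\qed \vspace*{.2cm}

\begin{theorem}\label{alg}
For fixed $k,r,s,t$, the \col{k,k^2} problem can be solved in
polynomial time for $rP_5$-free graphs, and for graphs that are both
$P_t$-free and $rK_{s,s}$-free.
\end{theorem}

\noindent \emph{Proof}. We may assume that $r\ge2$. Apply
Lemma~\ref{cover} with $F=P_5$ or $F=K_{s,s}$. Then color each part
with its own $k$ colors, using Theorem~\ref{known}. \qed

\section{A fixed-parameter approximation}

In contrast to the NP-hardness results, the W[1]-hardness for
$2P_2$-free graphs disappears when a constant factor is allowed.

We need two tools. Wagon's argument \cite{W80} finds in a $2P_2$-free
graph, in polynomial time, a clique of some size $j$ and a coloring
with at most $j(j+1)/2$ colors. A \emph{$6$-interval} consists of one
closed interval on each of six fixed disjoint lines. By a theorem of
Kaiser \cite{K97}, every finite family of pairwise intersecting
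$6$-intervals can be pierced by $30$ points.

\begin{theorem}\label{fpt}
There is an algorithm that, given a $2P_2$-free graph $G$ on $n$
vertices and an integer $k$, runs in time $f(k)\,n^{O(1)}$ and either
finds a $6k$-coloring of $G$ or correctly reports that $\chi(G)>k$.
\end{theorem}

\noindent \emph{Proof}. By Wagon's argument, we either find a clique on
more than $k$ vertices or partition $G$ into independent sets
$V_1,\dots,V_p$ with $p\le k^2$. Let $i<j$. Since $G$ is $2P_2$-free,
the neighborhoods in $V_j$ of the vertices of $V_i$ are nested. So we
can place $V_i\cup V_j$ on a line $L_{ij}$ in such a way that
$x\in V_i$ and $y\in V_j$ are adjacent exactly when $x\le y$. Each edge
$xy$ then corresponds to the interval $[x,y]$.

Fix four of the sets $V_i$. A clique with one vertex in each of them
gives a $6$-interval. We claim that any two of these $6$-intervals
intersect. Suppose not, and let $x_i,y_i\in V_i$ be the vertices of the
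two cliques. For each pair $i,j$ the two intervals on $L_{ij}$ are
disjoint, so $x_iy_j$ or $x_jy_i$ is a non-edge. This defines a
tournament on the four indices, in which an arc from $i$ to $j$ implies
that $x_iy_j$ is a non-edge. Every tournament on four vertices contains
a transitive triple, with arcs $ij$, $il$ and $jl$. Then the edges
$x_ix_j$ and $y_jy_l$ induce a $2P_2$, a contradiction.

For every choice of four sets, find $30$ piercing points by exhaustive
search among the ends of the intervals. Put two vertices in the same
\emph{bag} if they lie in the same $V_i$ and compare in the same way
with every chosen point on every line that carries $V_i$. The number of
bags is bounded by a function of $k$. If the interval of an edge
contains a chosen point, then the bags of its ends are complete to each
other. Every $K_4$ in $G$ contains such an edge.

Pick one vertex from each bag, and test by brute force whether these
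vertices induce a $k$-colorable graph. If they do not, then
$\chi(G)>k$. If they do, give each bag the color of its chosen vertex.
Bags that are complete to each other receive different colors, so each
of the $k$ resulting classes is $K_4$-free. Wagon's argument colors each
class with $6$ colors. \qed

\section{Main theorem}

It remains to put the pieces together.

\begin{theorem}\label{main}
Let $H$ be a linear forest, and consider the class of $H$-free graphs.
\begin{itemize}
\item[(i)] If $H$ is an induced subgraph of $rP_3$ or of $P_5+rP_1$ for
some $r$, then \col{k,k} is polynomial for every $k$.
\item[(ii)] Otherwise, \col{k,\lfloor k^{1.1}/\ln k\rfloor} is NP-hard
for every $k\ge k_0$, where $k_0$ is an absolute constant.
\item[(iii)] If $H$ is $P_6$-free, then \col{k,k^2} is polynomial for
every $k$.
\end{itemize}
\end{theorem}

\noindent \emph{Proof}. Part (i) is contained in Theorem~\ref{known}.

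Suppose that (i) does not apply. Then some component of $H$ has at
least four vertices. If it has six or more, then $H$ contains $P_6$.
Otherwise another component has an edge, since $H$ is not an induced
subgraph of any $P_5+rP_1$, and so $H$ contains $P_4+P_2$. In both cases
the graphs of Theorem~\ref{gap} are $H$-free, which proves (ii).

A $P_6$-free linear forest is an induced subgraph of some $rP_5$, so
(iii) follows from Theorem~\ref{alg}. \qed \vspace*{.2cm}

In particular, assume that $\mathrm{P}\ne\mathrm{NP}$. Then the
chromatic number of $P_t$-free graphs can be approximated within a
constant factor in time $n^{f(\chi)}$, for some function $f$, if and
only if $t\le5$. For $t\ge6$, even the factor $\chi^{0.09}$ cannot be
achieved in such time.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|}
  \hline
  $H$ & $P_5+rP_1$, $rP_3$ & $P_4+P_2$ & $P_6$ & $P_t$, $t\ge t(k)$ \\
  \hline\hline
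  NP-hard for $\ell$ about & -- & $k^{1.1}/\ln k$ & $k^{1.1}/\ln k$ & $k^2/16$ \\ \hline
  P for $\ell$ equal to & $k$ & $k^2$ & $6^k$ & $t^k$ \\ \hline
\end{tabular}
\vspace*{.2cm}
\caption{The new results on \col{k,\ell} of $H$-free graphs, for large
$k$. The exponential entries come from \cite{G87}.}
\label{now}
\end{table}

\section{Conclusion}

We have shown that the theorem of Kami\'nski and Lozin has no extension
to longer paths even in approximate form, and we have determined the
linear forests for which a constant-factor approximation is possible
for all $k$. Table~\ref{now} summarizes the bounds.

We have not determined the exact order of the gap for a single
forbidden graph. For $(P_4+P_2)$-free graphs its exponent lies between
$1.1$ and $2$, and we give no polynomial upper bound when $H$ contains
$P_6$. Theorems~\ref{quad} and~\ref{alg} match up to a constant factor,
but they also exclude a disjoint union of complete bipartite graphs. It
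would be interesting to know whether $O(k^2)$ colors, or any number of
colors depending on $k$ alone, can be achieved in $P_t$-free graphs for
every $t$. We also do not know whether Theorem~\ref{fpt} holds, with a
larger constant, for all $P_5$-free graphs.

\end{document}
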